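\documentclass[12pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{per}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\col}{col}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cat}{{}^{\frown}}

\title{Partitions of topological spaces in every finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, if $\kappa$ is a Ramsey cardinal, then every countable regular space $Y$ has finite Ramsey degree in the Cantor cube $2^{\kappa}$, in every dimension. That is, there are numbers $t_k$ such that each finite coloring of $[2^{\kappa}]^{k}$ takes at most $t_k$ values on some homeomorphic copy of $Y$. For $Y=\Q$ an Erd\H{o}s cardinal compatible with $V=L$ is enough. In particular the result is compatible with $CH$, under which Raghavan and Todorcevic showed that it fails for triples of reals. We also extend their negative theorem to all metrizable spaces of weight less than $\aleph_{\omega}$.
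\end{abstract}

\section{Introduction}

The basic problem on partitions of topological spaces goes back to Ne\v{s}et\v{r}il and R\"odl \cite{NR}: given a space $Y$, find a space $X$ in which every coloring is simple on some homeomorphic copy of $Y$. The early work is surveyed in \cite{Weiss}. When finite sets are colored, rather than points, one usually has to allow a bounded number of colors on the copy.

\begin{definition}
Let $X$ and $Y$ be topological spaces and $k,l,t\geq 1$. We write
$$X\rightarrow(top\,Y)^{k}_{l,t}$$
if for every $c:[X]^{k}\rightarrow l$ there is $Y'\subseteq X$, homeomorphic to $Y$, such that $c$ takes at most $t$ values on $[Y']^{k}$. We omit $t$ when $t=1$. The least finite $t$ that works for all finite $l$, if there is one, is the \emph{$k$-dimensional Ramsey degree} of $Y$ in $X$.
\end{definition}

For $k=1$, Komj\'ath and Weiss \cite{KW} showed that a regular space of character less than $\mathfrak b$ that satisfies $X\rightarrow(top\,\omega+1)^{1}_{\omega}$ satisfies the same relation for every countable ordinal. The proof was corrected by Carvalho, Fernandes and Junqueira \cite{CFJ}, and the bound $\mathfrak b$ is optimal in $ZFC$ \cite{CR}. For $k=2$, Schipperus \cite{Sch} proved that all countable ordinals have degree $1$ in $\omega_1$ and in $\mathbb R$.

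The central case is $Y=\Q$. As a linear order, $\Q$ has finite Ramsey degrees in itself, by theorems of Laver and Devlin \cite{Devlin}. As a topological space it behaves very differently. Its $2$-dimensional degree is infinite in every countable Hausdorff space (Baumgartner \cite{Baum}), and in every $\sigma$-discrete metrizable space (Todorcevic and Weiss, see \cite{RT1}). Galvin's conjecture that this degree is $2$ in $\mathbb R$ was proved from large cardinals by Raghavan and Todorcevic \cite{RT1}, and later in $ZFC$ by Inamdar \cite{Ina}. In higher dimensions there is the following obstruction.

\begin{thm}\cite[Theorem 7]{RT2}\label{RT}
If $X$ is a Hausdorff space of cardinality $\aleph_n$, then some $c:[X]^{n+2}\rightarrow\omega$ takes all values on every copy of $\Q$ in $X$.
\end{thm}

So under $CH$ the reals fail already for triples. Raghavan and Todorcevic ask in which spaces the $k$-dimensional degree of $\Q$ is $k!(k-1)!$, the value suggested by Sierpi\'nski's coloring (\cite[Section 3]{RT1}, \cite[Question 4]{RT2}). For $k\geq3$, the only positive results we know of are consistency results with a large continuum, such as Shelah's \cite{Sh288}. To our knowledge no Hausdorff space had been shown, from $ZFC$ or from large cardinals, to give $\Q$ a finite degree in dimension $3$.

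Our main theorem provides one space that works in all dimensions, and for all countable regular spaces. Regular spaces are assumed to be $T_1$.

\begin{thm}\label{main}
There are natural numbers $t_k$, with $t_1=1$ and $t_2=3$, such that the following holds. If $\kappa$ is a Ramsey cardinal, then
$$2^{\kappa}\rightarrow(top\,Y)^{k}_{l,t_k}$$
for every countable regular space $Y$ and all finite $k,l\geq1$.
\end{thm}

Countability cannot simply be dropped. By a theorem of Weiss (see \cite{Weiss}), under $GCH$ and square principles, which are compatible with Ramsey cardinals, no Hausdorff space satisfies $X\rightarrow(top\,2^{\omega})^{1}_{2}$. On the other hand, our number $t_2$ already exceeds $2$, so we do not obtain the value $k!(k-1)!$. We also do not know whether a large cardinal is necessary.

In Section \ref{Words} we treat $Y=\Q$, assuming only $\kappa\rightarrow(\omega^2)^{<\omega}_2$. The ambient space is a $\sigma$-discrete tree. Indiscernibles turn a coloring of this tree into a coloring of words over a finite alphabet, to which the Carlson--Simpson theorem \cite{CS} applies. Bounding Ramsey degrees by means of that theorem and of first occurrences of letters is an idea of Hubi\v{c}ka \cite{Hub}.

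In Section \ref{Cube} we prove Theorem \ref{main}. We select a family of copies of $\Q$ that is rich enough to guess every coloring, and sparse enough for their topologies to be refined independently.

In Section \ref{Metric} we show that, under $CH$, no metrizable space of weight less than $\aleph_\omega$ gives $\Q$ a finite $3$-dimensional degree (Theorem \ref{metric}). Theorem \ref{RT} gives this only for spaces of cardinality at most $\aleph_1$.

\section{Words, columns and partitions}\label{Words}

In this section we find canonical copies of $\Q$ inside a tree of finite sequences. We call these sequences \emph{words}, and denote the length of $u$ by $|u|$.

\begin{definition}
Let $\Lambda$ be a set. For $s\in\Lambda^{<\omega}$ let $[s]=\{t\in\Lambda^{<\omega}:s\subseteq t\}$. We give $\Lambda^{<\omega}$ the topology generated by the sets $[s]$ and their complements.
\end{definition}

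The basic neighbourhoods of $s$ are obtained by removing from $[s]$ finitely many of the sets $[s\cat a]$. The space is Hausdorff and zero-dimensional, and the words of a given length form a discrete subspace. The space $\omega^{<\omega}$ is countable and metrizable and has no isolated points. By Sierpi\'nski's theorem it is homeomorphic to $\Q$.

\begin{lemma}\label{embed}
Let $\phi:\omega^{<\omega}\rightarrow\Lambda^{<\omega}$. Suppose that, for each $u$, the words $\phi(u\cat a)$, $a\in\omega$, properly extend $\phi(u)$ and have pairwise distinct letters at position $|\phi(u)|$. Then $\phi$ is a topological embedding.
\end{lemma}

\begin{proof}
If $u$ and $v$ are incomparable and $r$ is their longest common initial segment, then $\phi(u)$ and $\phi(v)$ are incomparable, with longest common initial segment $\phi(r)$. Hence $\phi$ is injective and maps $[u]$ onto $[\phi(u)]\cap\ran\phi$.

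For continuity, suppose that $\phi^{-1}[[s]]$ is not empty, and let $u$ be a shortest element of it. No element $v$ of this set is incomparable with $u$, since otherwise $s\subseteq\phi(r)$ for $r$ as above. So $\phi^{-1}[[s]]=[u]$, which is clopen.
\end{proof}

We now describe the substitutions that will be applied to words.

\begin{definition}
Let $N,d\leq\omega$. A surjection $W:N\rightarrow d$ is \emph{rigid} if $m^W_j=\min W^{-1}[\{j\}]$ increases with $j$. For $d\in\omega$, let $R_d$ be the set of rigid surjections onto $d$ with finite domain, and for $W\in R_d$ put $m^W_d=|W|$. Let $R_\omega$ be the set of rigid surjections from $\omega$ onto $\omega$.

If $W\in R_d$, $d\leq\omega$, and $u$ is a word with $|u|\leq d$, we define
$$W\la u\ra=u\circ\big(W\rest m^W_{|u|}\big).$$
\end{definition}

Thus $W\la u\ra$ is obtained by cutting $W$ just before the first occurrence of $|u|$, and replacing each letter $j$ by $u(j)$. Let $W,W'\in R_\omega$ and $U\in R_d$, with $d$ finite. Then $W'\circ W\in R_\omega$ and $W\la U\ra\in R_d$. The first occurrence of $j$ in $W\la U\ra$ is at position $m^W_{m^U_j}$, and similarly for $W'\circ W$. It follows that
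\begin{equation}\label{assoc}
(W'\circ W)\la u\ra=W\la W'\la u\ra\ra\qquad\text{and}\qquad\big(W\la U\ra\big)\la u\ra=W\la U\la u\ra\ra,
\end{equation}
the latter for $|u|\leq d$.

Rigid surjections with domain $\omega$ correspond to partitions of $\omega$. In this language the Dual Ramsey Theorem reads as follows.

\begin{thm}\cite[Theorem 1.2]{CS}\label{dual}
For every $d\in\omega$ and every finite Borel coloring of the rigid surjections from $\omega$ onto $d+1$, there is $W\in R_\omega$ such that the color of $V\circ W$ is the same for all rigid surjections $V:\omega\rightarrow d+1$.
\end{thm}

\begin{cor}\label{dualcor}
Given finitely many colorings $\chi_i:R_{d_i}\rightarrow l$, with $d_i$ and $l$ finite, there is $W\in R_\omega$ such that, for each $i$, the value $\chi_i(W\la U\ra)$ does not depend on $U\in R_{d_i}$.
\end{cor}

\begin{proof}
For a single coloring $\chi:R_d\rightarrow l$, apply Theorem \ref{dual} to the continuous coloring $V\mapsto\chi(V\rest m^V_d)$. If $U\in R_d$ and $V=U\cat(d,d,\dots)$, then the color of $V\circ W$ is $\chi(W\la U\ra)$.

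If $W$ works for some of the colorings and $\chi$ is a further one, choose $W'$ that works for $U\mapsto\chi(W\la U\ra)$. By (\ref{assoc}), $W'\circ W$ works for all of them.
\end{proof}

The letters of our words come from an infinite alphabet. The next definition reduces a tuple of words to a single word over a finite alphabet.

\begin{definition}
Let $\vec u=(u_0,\dots,u_{k-1})$ be a tuple of words in $\omega^{<\omega}$, and let $n=\max_i|u_i|$. For $p<n$, the \emph{column} of $\vec u$ at $p$ is
$$\col_p(\vec u)=\{(i,j)\in k\times k:\ p<|u_i|,\ p<|u_j|\text{ and }u_i(p)\leq u_j(p)\}.$$
Let $\col(\vec u)=(\col_p(\vec u):p<n)$. The \emph{type} of $\vec u$ is the list of its distinct columns, in order of first occurrence. A coloring of $(\omega^{<\omega})^k$ is \emph{columnar} if the color of $\vec u$ depends only on $\col(\vec u)$.
\end{definition}

Note that $(i,i)\in\col_p(\vec u)$ if and only if $p<|u_i|$, so $\col(\vec u)$ determines the lengths of the words. There are at most $(k+1)^k$ possible columns, and hence at most $3\cdot((k+1)^k)!$ types. Operations on words will be applied to tuples coordinatewise.

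\begin{lemma}\label{canon}
If $\chi:(\omega^{<\omega})^k\rightarrow l$ is columnar and $l$ is finite, then there is $W\in R_\omega$ such that $\chi(W\la\vec u\ra)$ depends only on the type of $\vec u$.
\end{lemma}

\begin{proof}
For each type $\tau=(\tau_0,\dots,\tau_{d-1})$ fix a tuple $\vec\sigma^{\tau}$ with $\col(\vec\sigma^{\tau})=\tau$. One is obtained from any tuple of type $\tau$ by deleting the positions whose column has occurred earlier. Define $\chi_\tau:R_d\rightarrow l$ by $\chi_\tau(U)=\chi(U\la\vec\sigma^{\tau}\ra)$. Let $W$ be given by Corollary \ref{dualcor} for these finitely many colorings.

Let $\vec u$ have type $\tau$, let $n=\max_i|u_i|$, and write $\vec\sigma=\vec\sigma^\tau$. Define $U\in R_d$, with domain $n$, by $\col_p(\vec u)=\tau_{U(p)}$. We claim that
$$\col(U\la\vec\sigma\ra)=\col(\vec u).$$
The columns containing $(i,i)$ are the first $|\sigma_i|$ entries of $\tau$, and they occur in $\vec u$ exactly at the positions below $|u_i|$. Therefore $m^U_{|\sigma_i|}=|u_i|$, that is, $U\la\sigma_i\ra$ and $u_i$ have the same length. If $p$ is below both $|u_i|$ and $|u_j|$, then $\sigma_i(U(p))\leq\sigma_j(U(p))$ holds if and only if $(i,j)\in\tau_{U(p)}=\col_p(\vec u)$. This proves the claim.

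For any tuple $\vec v$, the sequence $\col(W\la\vec v\ra)$ is determined by $W$ and $\col(\vec v)$. Indeed, $|W\la v_i\ra|=m^W_{|v_i|}$, and the letter of $W\la v_i\ra$ at $p$ is $v_i(W(p))$. Using that $\chi$ is columnar, and then (\ref{assoc}), we get
$$\chi(W\la\vec u\ra)=\chi\big(W\la U\la\vec\sigma\ra\ra\big)=\chi_\tau(W\la U\ra).$$
The last value depends only on $\tau$.
\end{proof}

Next we fix a convenient copy of $\Q$ inside $\omega^{<\omega}$.

\begin{lemma}\label{g}
There is $Q\subseteq\omega^{<\omega}$, homeomorphic to $\Q$, whose elements are non-empty words of pairwise distinct lengths, and such that the pairs $(u,v)$ from $Q$ with $|u|<|v|$ have exactly three types.
\end{lemma}

\begin{proof}
Enumerate $\omega^{<\omega}$ as $\{v_n:n\in\omega\}$, listing each word after its proper initial segments. We define a word $g(v_n)$ made of blocks of three letters, numbered $0,\dots,n$. Let $g(v_0)=(0,0,1)$. If $v_n=v_m\cat a$, let $g(v_n)$ be $g(v_m)$ followed by $n-m-1$ blocks $(n,1,0)$ and one block $(n,0,1)$. By Lemma \ref{embed}, $g$ is an embedding. Let $Q=\ran g$.

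Let $n<n'$. The first column of $(g(v_n),g(v_{n'}))$ expresses equality, and the last column of its type records that only the second word is present. If $v_n\subseteq v_{n'}$, there are no other columns. Otherwise block $n$ ends with $0,1$ in $g(v_n)$ and with $1,0$ in $g(v_{n'})$. In this case both strict inequalities occur, in one of the two possible orders, and each order is realized by some pair.
\end{proof}

By the type of a finite subset of $Q$ we mean the type of its enumeration by increasing length. Let $t_k$ be the number of types of $k$-element subsets of $Q$. Then $t_1=1$, $t_2=3$ and $t_k\leq3\cdot((k+1)^k)!$.

It remains to make an arbitrary coloring columnar, and this is where the large cardinal is used. For an infinite limit ordinal $\alpha$, the relation $\kappa\rightarrow(\alpha)^{<\omega}_2$ implies that every structure on $\kappa$ in a countable language has a set of order indiscernibles of order type $\alpha$ \cite[Theorem 9.3]{Kan}. The cardinal $\kappa$ is Ramsey if $\kappa\rightarrow(\kappa)^{<\omega}_2$.

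\begin{definition}
A \emph{frame} in a set of ordinals $H$ is a sequence $h=(h_p:p\in\omega)$ of strictly increasing functions $h_p:\omega\rightarrow H$ such that every value of $h_p$ is below every value of $h_{p+1}$. For $u\in\omega^{<\omega}$ and $W\in R_\omega$, let
$$h\la u\ra=(h_p(u(p)):p<|u|)\qquad\text{and}\qquad e_{h,W}(u)=h\la W\la u\ra\ra.$$
\end{definition}

The word $e_{h,W}(u\cat a)$ extends $e_{h,W}(u)$, and its next letter is $h_p(a)$, where $p=m^W_{|u|}$. So $e_{h,W}$ is an embedding, by Lemma \ref{embed}.

\begin{prop}\label{frames}
Let $\alpha\geq\omega^2$ be a limit ordinal, and assume $\kappa\rightarrow(\alpha)^{<\omega}_2$. For every $c:(\kappa^{<\omega})^k\rightarrow l$, with $l$ finite, there are $H\subseteq\kappa$ of order type $\alpha$ and $W\in R_\omega$ with the following property. For every frame $h$ in $H$, the value $c(e_{h,W}(\vec u))$ depends only on the type of $\vec u$.
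\end{prop}

\begin{proof}
For each color and each choice of lengths $n_0,\dots,n_{k-1}$, the tuples of words with these lengths and this color define a relation on $\kappa$ of arity $n_0+\dots+n_{k-1}$. Let $H$ be a set of indiscernibles of order type $\alpha$ for these countably many relations.

Let $h$ be a frame in $H$; there is one, since $\alpha\geq\omega^2$. In the tuple $h\la\vec u\ra$, letters at different positions are ordered as their positions are, and letters at the same position are ordered as the corresponding column of $\vec u$ prescribes. Hence $\chi(\vec u)=c(h\la\vec u\ra)$ is columnar, and $\chi$ does not depend on $h$. Take $W$ from Lemma \ref{canon}.
\end{proof}

\begin{thm}\label{rationals}
If $\kappa\rightarrow(\omega^2)^{<\omega}_2$, then $\kappa^{<\omega}\rightarrow(top\,\Q)^k_{l,t_k}$ for all finite $k,l\geq1$.
\end{thm}

\begin{proof}
Regard a coloring of $k$-element sets as a coloring of $k$-tuples, giving color $0$ to the tuples with repetitions. Take $H$ and $W$ from Proposition \ref{frames}, and any frame $h$ in $H$. The set $e_{h,W}[Q]$ is homeomorphic to $\Q$, and at most $t_k$ colors appear on it.
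\end{proof}

The hypothesis of Theorem \ref{rationals} relativizes to $L$ \cite[Theorem 9.15]{Kan}.

\begin{remark}
Under that hypothesis, the $2$-dimensional degree of $\Q$ in $\kappa^{<\omega}$ is exactly $3$.
\end{remark}

\begin{proof}
Fix a well-ordering of $\kappa^{<\omega}$. Give one color to the comparable pairs, and color the other pairs according to whether the well-ordering agrees on them with the lexicographic order. Let $Y$ be a copy of $\Q$. For each $x\in Y$, infinitely many of the sets $[x\cat a]$ meet $Y$. So $Y$ contains a comparable pair, as well as a lexicographically increasing infinite sequence of incomparable words. Two terms of this sequence are ordered in the same way by both orders.

Now choose recursively $x_n,z_n\in Y$ and $a_n<b_n$ with $x_{n+1}\in[x_n\cat a_n]$ and $z_n\in[x_n\cat b_n]$. The $z_n$ are incomparable and lexicographically decreasing, so the two orders disagree on some pair of them.
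\end{proof}

\section{A guessing family and the Cantor cube}\label{Cube}

We now prove Theorem \ref{main}, in a form that also describes the coloring on the copy. Throughout this section $\kappa$ is a Ramsey cardinal. In particular $\kappa$ is inaccessible.

\begin{thm}\label{cube}
Let $Y$ be a countable regular space and $k\geq1$. There is a partition of $[Y]^k$ into at most $t_k$ classes with the following property. For every finite coloring $c$ of $[2^\kappa]^k$, there is an embedding $e:Y\rightarrow2^\kappa$ such that $c(e[F])$ depends only on the class of $F\in[Y]^k$.
\end{thm}

Let $\mathcal Y$ be the set of regular spaces whose underlying set is a subset of $\omega$, so that $|\mathcal Y|\leq2^{\mathfrak c}$. Each $Y\in\mathcal Y$ is zero-dimensional, and countably many of its clopen sets separate its points. These clopen sets generate a coarser metrizable topology. Since every countable metrizable space embeds in $\Q$, we can fix a continuous injection $g_Y:Y\rightarrow Q$. The class of $F\in[Y]^k$ will be the type of $g_Y[F]$.

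\begin{definition}
Two frames $h$ and $h'$ are \emph{separated} if $\ran h_p\cap\ran h'_p=\emptyset$ for some $p$.
\end{definition}

The next lemma is a diagonalization in the style of Shelah's black boxes \cite{BB}.

\begin{lemma}\label{box}
There is a family $((h^i,W^i,Y^i):i\in I)$, with $|I|\leq\kappa$, such that:
\begin{itemize}
\item[(1)] each $h^i$ is a frame in $\kappa$, each $W^i$ is in $R_\omega$, and each $Y^i$ is in $\mathcal Y$;
\item[(2)] if $i\neq j$, then $h^i$ and $h^j$ are separated;
\item[(3)] for all $H\in[\kappa]^\kappa$, $W\in R_\omega$ and $Y\in\mathcal Y$, there is $i\in I$ such that $h^i$ is a frame in $H$, $W^i=W$ and $Y^i=Y$.
\end{itemize}
\end{lemma}

\begin{proof}
We go through the uncountable strong limit cardinals $\delta<\kappa$ of countable cofinality, in increasing order. For such a $\delta$ we have $\mathfrak c<\delta$ and $\delta^{\aleph_0}=2^\delta$. At stage $\delta$, list in order type $2^\delta$ all triples $(A,W,Y)$ with $A\in[\delta]^\delta$, $W\in R_\omega$ and $Y\in\mathcal Y$. For each triple in turn we add $(h,W,Y)$ to the family, where $h$ is a frame in $A$ separated from all the frames chosen before.

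Let us check that such an $h$ exists. Fix increasing infinite cardinals $\mu_p$ with supremum $\delta$, and increasing ordinals $\gamma_p<\delta$ with $|A\cap[\gamma_p,\gamma_{p+1})|\geq\mu_p$. For each $p$ and each $s\in\prod_{q\leq p}\mu_q$, choose a strictly increasing $f_s:\omega\rightarrow A\cap[\gamma_p,\gamma_{p+1})$, in such a way that the ranges of the $f_s$ are pairwise disjoint. Each $b\in\prod_{p}\mu_p$ gives a frame
$$h^b=(f_{b\rest(p+1)}:p\in\omega)$$
in $A$, and there are $\delta^{\aleph_0}=2^\delta$ choices for $b$.

Let $h'$ be a frame chosen before. If $h^b$ is not separated from $h'$, then, for every $p$, the sequence $b\rest(p+1)$ belongs to the countable set $\{s:\ran f_s\cap\ran h'_p\neq\emptyset\}$. So $h'$ excludes at most $\mathfrak c$ choices of $b$. The earlier stages contributed at most $\delta$ frames, and the present stage has contributed fewer than $2^\delta$. Hence some $b$ is not excluded.

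This gives (1) and (2), and $|I|\leq\kappa$ because $\kappa$ is inaccessible. For (3), let $\delta_0=\omega$, and choose cardinals $\delta_{n+1}<\kappa$ with $\delta_{n+1}>2^{\delta_n}$ and $|H\cap\delta_{n+1}|\geq\delta_n$. Then $\delta=\sup_n\delta_n$ is one of our stages, and $(H\cap\delta,W,Y)$ is listed there.
\end{proof}

Fix such a family. For $i\in I$ define
$$\psi_i=e_{h^i,W^i}\circ g_{Y^i}:Y^i\rightarrow\kappa^{<\omega}.$$
Each $\psi_i$ is a continuous injection. Its values have pairwise distinct lengths, because the elements of $Q$ do and $m^{W^i}_n$ increases with $n$. We now turn all the $\psi_i$ into embeddings at once.

\begin{lemma}\label{pi}
There is a function $\pi:\kappa^{<\omega}\rightarrow2^\kappa$ such that $\pi\circ\psi_j:Y^j\rightarrow2^\kappa$ is an embedding for every $j\in I$.
\end{lemma}

\begin{proof}
Let $J$ be the set of pairs $(i,C)$ where $i\in I$ and $C$ is clopen in $Y^i$. Since $|J|\leq\kappa$, it suffices to define $\pi$ with values in $2^J$. Put $\pi(s)(i,C)=1$ if and only if $s$ has an initial segment in $\ran\psi_i$, possibly $s$ itself, and the longest such initial segment is in $\psi_i[C]$.

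Fix $j\in I$. The coordinate $(j,C)$ of $\pi\circ\psi_j$ is the characteristic function of $C$. The clopen sets form a base of $Y^j$ and separate its points. So we only have to prove that the coordinates $(i,C)$ with $i\neq j$ are continuous.

Choose $p$ with $\ran h^i_p\cap\ran h^j_p=\emptyset$. A word in $\ran\psi_i$ of length greater than $p$ has its letter at position $p$ in $\ran h^i_p$. Hence it is not an initial segment of any word in $\ran\psi_j$. The set $E$ of words in $\ran\psi_i$ of length at most $p$ is finite, and $\pi(\psi_j(y))(i,C)$ is determined by
$$\{s\in E:\psi_j(y)\in[s]\}.$$
This set is a locally constant function of $y$, because $\psi_j$ is continuous and each $[s]$ is clopen.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{cube}}]
We may assume that $Y\in\mathcal Y$. Given $c:[2^\kappa]^k\rightarrow l$, define $c':(\kappa^{<\omega})^k\rightarrow l$ by
$$c'(s_0,\dots,s_{k-1})=c(\{\pi(s_0),\dots,\pi(s_{k-1})\})$$
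when these $k$ points are distinct, and let the value be $0$ otherwise. Proposition \ref{frames}, applied to $c'$ with $\alpha=\kappa$, gives $H\in[\kappa]^\kappa$ and $W\in R_\omega$. By Lemma \ref{box} there is $i\in I$ such that $h^i$ is a frame in $H$, $W^i=W$ and $Y^i=Y$.

By Lemma \ref{pi}, $e=\pi\circ\psi_i$ is an embedding of $Y$ into $2^\kappa$. Let $F\in[Y]^k$, and let $\vec u$ enumerate $g_Y[F]$ by increasing length. Then $c(e[F])=c'(e_{h^i,W}(\vec u))$, and this depends only on the type of $\vec u$.
\end{proof}

Theorem \ref{main} follows at once. Two questions remain.

\begin{per}
Does $ZFC$ prove that $\Q$ has finite $3$-dimensional Ramsey degree in some Hausdorff space?
\end{per}

\begin{per}
Can $t_k$ be replaced by $k!(k-1)!$ in Theorem \ref{main}?
\end{per}

\section{The role of metrizability}\label{Metric}

The space of Theorem \ref{rationals} is both large and non-metrizable. In view of Theorem \ref{RT}, one could hope that under $CH$ a suitable metrizable space of cardinality $\aleph_2$ would already work for triples. We show that this is not so.

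We write $X\nrightarrow[top\,\Q]^3_\omega$ if some $c:[X]^3\rightarrow\omega$ takes all values on every copy of $\Q$ in $X$. This property passes to subspaces. Reducing $c$ modulo $l$ shows that it rules out a finite $3$-dimensional degree.

\begin{thm}\label{metric}
Assume $CH$. If $X$ is metrizable and has weight less than $\aleph_\omega$, then $X\nrightarrow[top\,\Q]^3_\omega$.
\end{thm}

For an ordinal $\mu$, let $\mu^\omega$ be the space of $\omega$-sequences in $\mu$, with the product of the discrete topologies. For $x\in\mu^\omega$ let $\delta(x)=\sup\{x(i)+1:i\in\omega\}$.

The coloring in the next lemma counts the steps of a descent, as in \cite{Baum} and \cite{RT2}. In \cite{RT2} each step recovers an earlier point exactly, which is what limits the cardinality of the space. Here a step recovers only a finite part of that point.

\begin{lemma}\label{descent}
For every $\mu$ there is $m:[\mu^\omega]^3\rightarrow\omega$ with the following property. Suppose that $Y\subseteq\mu^\omega$ is non-empty, that $\gamma$ is a limit ordinal, and that $\delta[V]$ is a cofinal subset of $\gamma$ for every non-empty relatively open $V\subseteq Y$. Then $m$ takes all sufficiently large values on those triples from $Y$ on which $\delta$ is injective.
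\end{lemma}

\begin{proof}
We first work with non-decreasing sequences $a,b\in\mu^\omega$. The \emph{pattern} of $(a,b)$ is the function that records, for all $i$ and $j$, which of $a(i)<b(j)$, $a(i)=b(j)$ and $a(i)>b(j)$ holds. Note that $\delta(a)<\delta(b)$ if and only if some $b(j)$ is above all the $a(i)$. So the pattern determines how $\delta(a)$ and $\delta(b)$ compare.

For $n\in\omega$ let $a^{[n]}(i)=a(\min\{i,n\})$. If $\delta(a)\neq\delta(b)$, there is $n$ such that $(a^{[n]},b^{[n]})$ has the same pattern as $(a,b)$. Indeed, say that $b(j_0)$ is above all the $a(i)$. For each $j<j_0$, the comparison of $a(i)$ with $b(j)$ is eventually constant in $i$, so every large $n\geq j_0$ works. Let $K(a,b)=K(b,a)$ be the least such $n$. This number is determined by the pattern, and
\begin{equation}\label{trunc}
(a^{[n]},b)\text{ has the same pattern as }(a,b)\text{ whenever }n\geq K(a,b).
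\end{equation}

Consider three non-decreasing sequences $a,b,d$. Call this triple \emph{reducible} if, after renaming,
$$\delta(a)<\delta(b)<\delta(d)\qquad\text{and}\qquad\delta\big(d^{[K(a,b)]}\big)<\delta(b).$$
Its \emph{reduction} is then obtained by replacing $d$ with $d^{[K(a,b)]}$. A reduction lowers the largest of the three values of $\delta$. So only finitely many successive reductions are possible, and we let $m(a,b,d)$ be their number. The three patterns of a triple determine whether it is reducible, which sequence is replaced, and the three patterns of the reduction. By induction, they determine $m(a,b,d)$.

For an arbitrary $x\in\mu^\omega$ let $\hat x(i)=\max_{j\leq i}x(j)$, so that $\delta(\hat x)=\delta(x)$. Put $K(x,y)=K(\hat x,\hat y)$ and $m(\{x,y,z\})=m(\hat x,\hat y,\hat z)$.

\medskip

Now let $Y$ be as in the statement. Call a triple from $Y$ \emph{good} if $\delta$ is injective on it, and the largest of its three values of $K$ is attained at a pair containing the point with largest $\delta$.

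Take any $x,y,z\in Y$ on which $\delta$ is injective, with $\delta(z)$ the largest value. Let $N=K(y,z)$. By the hypothesis on $Y$, there is $w\in Y$ with
$$w\rest(N+1)=x\rest(N+1)\qquad\text{and}\qquad\delta(w)>\delta(z).$$
We have $\hat w^{[N]}=\hat x^{[N]}$, so $\delta(\hat w^{[N]})\leq\delta(x)<\delta(z)$. Thus $(\hat w^{[N]},\hat z)$ and $(\hat w,\hat z)$ have different patterns. By (\ref{trunc}), $K(w,z)>N=K(y,z)$, and therefore $\{w,y,z\}$ is good. In particular good triples exist.

Suppose now that the triple we started with is good. We may name its points so that $K(y,z)$ is the largest of its values of $K$. The triple $\hat w,\hat y,\hat z$ is reducible, and its reduction is $\hat x^{[N]},\hat y,\hat z$. Since $N\geq K(x,y)$ and $N\geq K(x,z)$, it follows from (\ref{trunc}) that this reduction has the same patterns as $\hat x,\hat y,\hat z$. Hence
$$m(\{w,y,z\})=m(\{x,y,z\})+1.$$
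The new triple is good, so the step can be repeated indefinitely.
\end{proof}

\begin{lemma}\label{step}
Let $\mu$ be a cardinal of uncountable cofinality. If $\beta^\omega\nrightarrow[top\,\Q]^3_\omega$ for every $\beta<\mu$, then $\mu^\omega\nrightarrow[top\,\Q]^3_\omega$.
\end{lemma}

\begin{proof}
Fix a witness $c_\beta$ for each $\beta<\mu$, a function $r:\omega\rightarrow\omega$ taking every value infinitely often, and $m$ as in Lemma \ref{descent}. Note that $\delta(x)<\mu$ for all $x\in\mu^\omega$. Color a triple by $c_\beta$ if $\delta$ is constant on it with value $\beta$, and by $r\circ m$ otherwise.

Let $Y$ be a copy of $\Q$. Choose a non-empty relatively open $V\subseteq Y$ for which
$$\gamma=\sup\{\delta(y)+1:y\in V\}$$
is least. Every non-empty open subset of $V$ gives the same $\gamma$. If $\gamma=\beta+1$, then $\{y\in V:\delta(y)=\beta\}$ is dense in $V$. So it is a copy of $\Q$ inside $\beta^\omega$, and $c_\beta$ takes all values on it. If $\gamma$ is a limit ordinal, Lemma \ref{descent} applies to $V$, and all colors appear again.
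\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{metric}}]
By $CH$ and Theorem \ref{RT}, both $\omega^\omega$ and $[0,1]^\omega$ satisfy the negative relation. By Lemma \ref{step} and induction on $n$, so does the product of countably many discrete spaces of size $\aleph_n$, for each $n$.

Let $X$ have weight at most $\mu=\aleph_n$. By Kowalsky's theorem \cite[Theorem 4.4.9]{Eng}, we may assume that $X\subseteq J(\mu)^\omega$, where $J(\mu)$ is the metric hedgehog with $\mu$ spines. Taking the distance to the centre in each coordinate defines a continuous map $f:X\rightarrow[0,1]^\omega$. The points of $J(\mu)$ at a given distance from the centre form a discrete set. Therefore each fibre of $f$ embeds in $\mu^\omega$, and satisfies the negative relation.

Color a triple contained in a fibre by a witness for that fibre. If $f$ is injective on a triple, give the triple the color of its image under a witness for $[0,1]^\omega$. Give color $0$ to the remaining triples.

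Let $Y\subseteq X$ be a copy of $\Q$. If $f$ is constant on a non-empty open subset of $Y$, then all colors appear on that subset. Otherwise $f[Y]$ has no isolated points, so it is a copy of $\Q$. Every triple in $f[Y]$ is the image of a triple in $Y$, and hence all colors appear on $Y$.
\end{proof}

Theorems \ref{rationals} and \ref{metric} apply in the same model, namely $L$.

\begin{cor}
If the existence of a cardinal $\kappa\rightarrow(\omega^2)^{<\omega}_2$ is consistent, then so is the following. $V=L$ holds, $\Q$ has finite Ramsey degrees in all dimensions in some $\sigma$-discrete zero-dimensional space, and $\Q$ has no finite $3$-dimensional degree in any metrizable space of weight less than $\aleph_\omega$.
\end{cor}

The induction in Lemma \ref{step} stops only at cardinals of countable cofinality, which leads to our last question.

\begin{per}
Does Theorem \ref{metric} hold for all metrizable spaces, at least under $V=L$?
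\end{per}

\end{document}
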